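\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of extrapolation and factorization for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Jones factorization theorem and
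the sharp constant Rubio de Francia extrapolation theorem for matrix $\A_p$
weights, both due to Bownik and Cruz-Uribe. In place of convex-set valued
functions we iterate a scalar maximal operator with kernel
$|W(x)W^{-1}(y)|_{\op}$. We prove the sharp bound for this operator from the
definition of $\A_p$ by a stopping time and an absorption argument, without
the reverse H\"older inequality or any other maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the two main theorems of Bownik and
Cruz-Uribe~\cite{BC}, which extend factorization and extrapolation to matrix
weights. We begin with some background.

In the scalar theory, Jones~\cite{J} showed that the Muckenhoupt $A_p$ weights
are exactly the products $w_0w_1^{1-p}$ with $w_0,w_1\in A_1$. Rubio de
Francia~\cite{RdF} showed that a norm inequality valid for all weights in one
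class $A_{p_0}$ implies the corresponding inequality for all $1<p<\infty$, and
the sharp dependence on the weight was found in~\cite{DGPP}. Both theorems can
be proved by summing the iterates of the Hardy--Littlewood maximal operator;
see~\cite{CJR,CMP,D}.

Matrix $A_p$ weights were introduced by Nazarov, Treil and
Volberg~\cite{NT,TV,V}. The maximal operator associated with a matrix weight
$W$ is that of Christ and Goldberg~\cite{CG,G},
\[
 M_Wf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)W^{-1}(y)f(y)|\,dy .
\]
Its sharp $L^p$ bound was obtained by Isralowitz and Moen~\cite{IM}, using
reducing operators, an auxiliary maximal operator, and the sharp reverse
H\"older inequality. Because $M_W$ takes vector functions to scalar functions,
its iterates are not defined. Bownik and Cruz-Uribe overcame this by developing
a theory of convex-set valued functions, with a maximal operator whose bounds
they deduced from~\cite{IM}. Nieraeth~\cite{N} then gave a more intrinsic proof
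of extrapolation, based on the same operator and the Filippov selection
theorem. The extensions in~\cite{CS,Vu} also rest on convex-set valued
functions.

\medskip

To state the theorems we fix some definitions. A \emph{matrix weight} is a
measurable function $W$ from $\R^n$ to the real symmetric, positive definite
$d\times d$ matrices. The space $L^p(\R^n,W)$ consists of the measurable
$f:\R^n\to\R^d$ with $\|f\|_{L^p(\R^n,W)}=\big\||Wf|\big\|_p<\infty$. Given a
cube $Q$, let $\|\cdot\|_{q,Q}$ be the $L^q$ norm on $Q$ with respect to the
measure $dx/|Q|$. Define the kernel
\[
 k_W(x,y)=|W(x)W^{-1}(y)|_{\op}.
\]
For $1\le p\le\infty$, we write $W\in\A_p$ if
\begin{equation}\label{eqn:Ap}
 [W]_{\A_p}=\sup_Q\Big\|\,x\mapsto\|k_W(x,\cdot)\|_{p',Q}\Big\|_{p,Q}<\infty .
\end{equation}
This is Roudenko's condition~\cite{R}, and for $p>1$ it is the definition used
in~\cite{BC}. For $p=1$ the constant used there is $[W^{-1}]_{\A_\infty}$. By
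Corollary~\ref{cor:duality} it is within a factor $d$
of~\eqref{eqn:Ap}, so the following statements hold with either convention.

\begin{theorem}\label{thm:factorization}
Let $1<p<\infty$. A matrix weight $W$ belongs to $\A_p$ if and only if there
are commuting matrix weights $W_0\in\A_1$ and $W_1\in\A_\infty$ with
$W=W_0^{1/p}W_1^{1/p'}$.
\end{theorem}

\begin{theorem}\label{thm:extrapolation}
Let $1\le p_0\le\infty$, let $K$ be an increasing function, and let $T$ be an
operator taking $L^\infty_c(\R^n,\R^d)$ to measurable $\R^d$-valued functions.
Assume that
\[
 \|Tf\|_{L^{p_0}(\R^n,W_0)}\le K([W_0]_{\A_{p_0}})\|f\|_{L^{p_0}(\R^n,W_0)}
\]
whenever $W_0\in\A_{p_0}$ and $f\in L^\infty_c(\R^n,\R^d)$. If $1<p<\infty$,
$W\in\A_p$, and $f\in L^\infty_c(\R^n,\R^d)$, then
\[
 \|Tf\|_{L^p(\R^n,W)}\le
 4K\Big(C(n,d,p,p_0)[W]_{\A_p}^{\max\{p/p_0,\,p'/p_0'\}}\Big)\|f\|_{L^p(\R^n,W)} .
\]
A linear $T$ extends continuously to $L^p(\R^n,W)$ with this bound.
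\end{theorem}

\begin{remark}
We also prove the finer versions of these theorems given in~\cite{BC}:
quantitative factorization (Proposition~\ref{prop:factorization}), reverse
factorization for weights that do not commute
(Proposition~\ref{prop:reverse}), and extrapolation for pairs of functions
(Theorem~\ref{thm:pairs}).
\end{remark}

The proof has two ingredients. The first is the operator
\begin{equation}\label{eqn:M}
 \M_Wh(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Qk_W(x,y)h(y)\,dy ,
\end{equation}
which takes non-negative scalar functions to non-negative scalar functions. It
can be iterated, and the inequality $\M_Wr\le Cr$ says that
$r^{-1}W\in\A_\infty$. Multiplying $W$ by a scalar function $r$ only multiplies
$k_W(x,y)$ by $r(x)/r(y)$, so the scalar proofs go through once $\M_W$ is known
to be bounded. That scalar multiples of $W$ suffice was discovered
in~\cite{BC}, and $\M_W$ is, up to dimensional constants, a scalar form of the
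ellipsoid-valued operator $P_W$ used there.

The second ingredient is a direct proof of the sharp bound for $\M_W$. The
bound itself is equivalent to the theorem of Isralowitz and Moen, but quoting
it would leave out the main estimate. Our stopping time is a variant of those
in \cite[Lemma~3.1]{CIMPR} and \cite[Theorem~C]{N}, with a basis of maximal
determinant taking the place of the John ellipsoid. The step we believe to be
new is the summation over the stopping cubes. One application of H\"older's
inequality gives the recursion~\eqref{eqn:recursion}, and this sums to the
sharp bound. No self-improvement of the $\A_p$ condition is needed. The step is
similar in spirit to Elliott's proof of Hardy's inequality~\cite{E} and to the
Bellman function proof of the Carleson embedding theorem~\cite{NT}.

\medskip

The paper is arranged as follows. Section~\ref{sec:weights} contains the
properties of $k_W$ that we need, and in Section~\ref{sec:maximal} we bound
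$\M_W$. Section~\ref{sec:iteration} sets up the iteration algorithm. We prove
factorization in Section~\ref{sec:factorization} and extrapolation in
Section~\ref{sec:extrapolation}. The proofs use only basic measure theory and
linear algebra; references are given for attribution.

All cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$,
and $|E|$ is the Lebesgue measure of $E$. We write $\|\cdot\|_p$ for the norm of
$L^p(\R^n)$ and $\sigma(E)$ for $\int_E\sigma$. A \emph{scalar weight} is a
measurable function with values in $(0,\infty)$. Weights that are defined only
almost everywhere are set equal to the identity on the exceptional set. For
symmetric matrices, $A\le B$ means that $B-A$ is positive semidefinite. The
constants $C$ may change from line to line and depend only on $n$, $d$, and the
exponents.

\section{Matrix $\A_p$ weights}\label{sec:weights}

Here we record some consequences of definition~\eqref{eqn:Ap}. The operator
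norm is invariant under transposition and is submultiplicative. Hence, for all
$x,y,z\in\R^n$ and every scalar weight $r$,
\begin{gather}
 k_W(x,y)=|W^{-1}(y)W(x)|_{\op}=k_{W^{-1}}(y,x),\label{eqn:sym}\\
 k_W(z,y)\le k_W(z,x)\,k_W(x,y),\label{eqn:triangle}\\
 k_{rW}(x,y)=r(x)\,k_W(x,y)\,r(y)^{-1}.\label{eqn:scalar}
\end{gather}

The first lemma separates the variables $x$ and $y$. It is the source of all
dependence on $d$, and its proof is the classical construction of an Auerbach
basis.

\begin{lemma}\label{lem:separate}
Let $W$ be a matrix weight, $h$ a scalar weight, $Q$ a cube, and
$1\le q\le\infty$. There is a function $\varphi\ge0$ on $Q$ such that
$\|\varphi\|_{q,Q}\le d$ and
\[
 k_W(x,y)h(y)\le\varphi(y)\,\|k_W(x,\cdot)h\|_{q,Q},
 \qquad x\in\R^n,\ y\in Q .
\]
\end{lemma}

\begin{proof}
Put $V=hW^{-1}$, so that $k_W(x,y)h(y)=|V(y)W(x)|_{\op}$ by~\eqref{eqn:sym}. If
$|V|_{\op}\notin L^q(Q)$, then $\|k_W(x,\cdot)h\|_{q,Q}=\infty$ for every $x$,
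since $W(x)$ is invertible, and we take $\varphi=1$.

Otherwise $N(v)=\big\||Vv|\big\|_{q,Q}$ is a norm on $\R^d$. Choose
$v_1,\dots,v_d$ in its closed unit ball to maximize $|\det(v_1,\dots,v_d)|$.
These vectors form a basis. If $v=\sum c_iv_i\ne0$, then replacing $v_i$ by
$v/N(v)$ multiplies the determinant by $c_i/N(v)$, so $|c_i|\le N(v)$. Thus
$\varphi=\sum_i|Vv_i|$ satisfies $\|\varphi\|_{q,Q}\le d$ and
\[
 |V(y)v|\le\varphi(y)N(v),\qquad v\in\R^d,\ y\in Q .
\]
Take $v=W(x)e$ with $|e|=1$. Then $N(v)\le\|k_W(x,\cdot)h\|_{q,Q}$, and the
supremum over $e$ gives the result.
\end{proof}

\begin{corollary}\label{cor:duality}
If $1\le p\le\infty$ and $W\in\A_p$, then $[W^{-1}]_{\A_{p'}}\le d\,[W]_{\A_p}$.
\end{corollary}

\begin{proof}
By~\eqref{eqn:sym} and Lemma~\ref{lem:separate} with $h=1$ and $q=p'$,
\[
 k_{W^{-1}}(y,x)\le\varphi(y)\,\|k_W(x,\cdot)\|_{p',Q},\qquad x,y\in Q .
\]
Take the norm $\|\cdot\|_{p,Q}$ in $x$, and then the norm $\|\cdot\|_{p',Q}$
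in $y$.
\end{proof}

For each fixed $x$, the functions $k_W(x,\cdot)$ and $|W^{-1}|_{\op}$ are
comparable, with constants depending on $x$. So if $W\in\A_p$, then
$|W^{-1}|_{\op}\in L^{p'}_{\mathrm{loc}}$, and
$k_W(x,\cdot)\in L^{p'}_{\mathrm{loc}}$ for \emph{every} $x$. By
Corollary~\ref{cor:duality} we also have $|W|_{\op}\in L^p_{\mathrm{loc}}$.

\begin{lemma}\label{lem:holder}
Let $1\le q_0,q_1\le\infty$, $0\le t\le1$, and
$\frac1q=\frac{1-t}{q_0}+\frac t{q_1}$. If $W_0\in\A_{q_0}$, $W_1\in\A_{q_1}$,
and $W$ is a matrix weight with $k_W\le k_{W_0}^{1-t}k_{W_1}^t$, then
$[W]_{\A_q}\le[W_0]_{\A_{q_0}}^{1-t}[W_1]_{\A_{q_1}}^t$.
\end{lemma}

\begin{proof}
We also have $\frac1{q'}=\frac{1-t}{q_0'}+\frac t{q_1'}$. Apply H\"older's
inequality to the inner norm in~\eqref{eqn:Ap}, and then to the outer norm.
\end{proof}

\section{The maximal operator}\label{sec:maximal}

This section is devoted to the operator $\M_W$ defined in~\eqref{eqn:M}. Note
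that $\M_Wh$ is measurable, because the supremum is unchanged if we use only
cubes with rational vertices.

\begin{theorem}\label{thm:maximal}
If $1<p<\infty$ and $W\in\A_p$, then for every non-negative $h\in L^p(\R^n)$,
\[
 \|\M_Wh\|_p\le C(n,d,p)[W]_{\A_p}^{p'}\|h\|_p .
\]
\end{theorem}

For the rest of the section we fix $p$ and $W$, and write
\[
 k=k_W,\qquad \sigma_z=k(z,\cdot)^{p'},\qquad \delta=(2[W]_{\A_p})^{-p'} .
\]
We need one lemma. It is a form of the well-known fact (see~\cite{G}) that a
matrix $\A_p$ weight gives rise to scalar Muckenhoupt weights with uniform
constants.

\begin{lemma}\label{lem:portion}
If $Q$ is a cube and $E\subset Q$ satisfies $|E|\ge\frac12|Q|$, then
$\sigma_z(E)\ge\delta\,\sigma_z(Q)$ for every $z\in\R^n$. In particular,
$\delta\le1$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:triangle},
$\|k(z,\cdot)\|_{p',Q}\le k(z,x)\|k(x,\cdot)\|_{p',Q}$. Integrate over $x\in E$,
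divide by $|Q|$, and use H\"older's inequality to get
\[
 \tfrac12\|k(z,\cdot)\|_{p',Q}\le\|k(z,\cdot)\chi_E\|_{p',Q}\,[W]_{\A_p}.
\]
Now raise both sides to the power $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
By adding $\varepsilon e^{-|x|}$ to $h$, we may assume that $h$ is a scalar
weight. For each cube $Q$ and each $x\in\R^n$, define
\[
 F_Q(x)=\frac1{|Q|}\int_Qk(x,y)h(y)\,dy .
\]

\medskip\noindent\textbf{Step 1: Reduction to dyadic cubes.}
We use the standard one-third trick. For $\tau\in\{0,\frac13\}^n$, let
\[
 \D^\tau=\{2^j([0,1)^n+m+(-1)^j\tau):j\in\Z,\ m\in\Z^n\}.
\]
Any two cubes in $\D^\tau$ are nested or disjoint. Given a cube $Q$, choose $j$
with $3\ell(Q)<2^j\le6\ell(Q)$. An interval of length $\ell(Q)$ cannot meet both
$2^j\Z$ and $2^j(\Z+(-1)^j/3)$. Choosing $\tau$ one coordinate at a time, we
find $P\in\D^\tau$ with $Q\subset P$ and $\ell(P)=2^j$. Then $F_Q\le6^nF_P$. By
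monotone convergence, it is therefore enough to show that for each finite
family $\Q\subset\D^\tau$,
\begin{equation}\label{eqn:goal}
 \int_{\R^n}\max_{P\in\Q}F_P^p\chi_P\,dx
 \le\frac{(2d)^p}{p-1}\,(2[W]_{\A_p})^{pp'}\|h\|_p^p .
\end{equation}

\medskip\noindent\textbf{Step 2: The stopping cubes.}
For $Q\in\Q$, Lemma~\ref{lem:separate} with $q=1$ gives a function $\varphi_Q$
such that $\int_Q\varphi_Q\le d|Q|$ and
\begin{equation}\label{eqn:phi}
 k(x,y)h(y)\le\varphi_Q(y)F_Q(x),\qquad x\in\R^n,\ y\in Q .
\end{equation}
Let $\ch(Q)$, the children of $Q$, be the maximal cubes $R\in\Q$ with
$R\subset Q$ and $\int_R\varphi_Q>2d|R|$. They are disjoint and have total
measure at most $\frac12|Q|$. So the set $E_Q=Q\setminus\bigcup_{R\in\ch(Q)}R$
satisfies $|E_Q|\ge\frac12|Q|$.

Let $\Ss$ consist of the maximal cubes of $\Q$, their children, the children of
these, and so on. The sets $E_Q$, $Q\in\Ss$, are pairwise disjoint, and each
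cube of $\Ss$ is a child of at most one cube of $\Ss$.

Given $P\in\Q$, let $Q$ be the smallest cube of $\Ss$ containing $P$. No child
of $Q$ contains $P$, so $\int_P\varphi_Q\le2d|P|$. Averaging~\eqref{eqn:phi}
over $y\in P$ gives $F_P\le2dF_Q$. Consequently,
\begin{equation}\label{eqn:sparse}
 \int_{\R^n}\max_{P\in\Q}F_P^p\chi_P\,dx\le(2d)^p\sum_{Q\in\Ss}\int_QF_Q^p\,dx .
\end{equation}

\medskip\noindent\textbf{Step 3: A single cube.}
Let $\Phi(Q)$ be the least constant such that
\begin{equation}\label{eqn:Phi}
 \int_Qk(z,y)h(y)\,dy\le\sigma_z(Q)^{1/p'}\,\Phi(Q)^{1/p}
 \qquad\text{for all }z\in\R^n .
\end{equation}
By H\"older's inequality, $\Phi(Q)\le\int_Qh^p<\infty$. Taking $z=x$
in~\eqref{eqn:Phi} gives
$F_Q(x)^p\le|Q|^{-1}\|k(x,\cdot)\|_{p',Q}^p\,\Phi(Q)$, and so
by~\eqref{eqn:Ap},
\begin{equation}\label{eqn:single}
 \int_QF_Q^p\,dx\le[W]_{\A_p}^p\,\Phi(Q).
\end{equation}

\medskip\noindent\textbf{Step 4: Absorption.}
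Fix $Q\in\Ss$ and $z\in\R^n$. Apply H\"older's inequality on $E_Q$,
inequality~\eqref{eqn:Phi} on each child of $Q$, and then H\"older's inequality
for sums:
\begin{align*}
 \int_Qk(z,y)h(y)\,dy
 &\le\Big(\tfrac12\sigma_z(E_Q)\Big)^{1/p'}
     \Big(2^{p-1}\int_{E_Q}h^p\Big)^{1/p}
     +\sum_{R\in\ch(Q)}\sigma_z(R)^{1/p'}\Phi(R)^{1/p}\\
 &\le\Big(\sigma_z(Q)-\tfrac12\sigma_z(E_Q)\Big)^{1/p'}
     \Big(2^{p-1}\int_{E_Q}h^p+\sum_{R\in\ch(Q)}\Phi(R)\Big)^{1/p}.
\end{align*}
By Lemma~\ref{lem:portion},
$\sigma_z(Q)-\frac12\sigma_z(E_Q)\le(1-\frac\delta2)\sigma_z(Q)$. Since $z$ is
arbitrary, the definition of $\Phi(Q)$ yields
\begin{equation}\label{eqn:recursion}
 \big(1-\tfrac\delta2\big)^{1-p}\,\Phi(Q)
 \le2^{p-1}\int_{E_Q}h^p+\sum_{R\in\ch(Q)}\Phi(R).
\end{equation}
By convexity, $(1-\frac\delta2)^{1-p}\ge1+(p-1)\frac\delta2$.
Summing~\eqref{eqn:recursion} over $Q\in\Ss$, we get
\[
 \Big(1+(p-1)\tfrac\delta2\Big)\sum_{Q\in\Ss}\Phi(Q)
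 \le2^{p-1}\|h\|_p^p+\sum_{Q\in\Ss}\Phi(Q).
\]
The sum is finite, so we may subtract it from both sides:
\[
 \sum_{Q\in\Ss}\Phi(Q)\le\frac{2^p}{(p-1)\delta}\,\|h\|_p^p
 =\frac{2^p}{p-1}\,(2[W]_{\A_p})^{p'}\|h\|_p^p .
\]
Since $p+p'=pp'$, this inequality, \eqref{eqn:sparse}, and~\eqref{eqn:single}
together give~\eqref{eqn:goal}.
\end{proof}

\begin{remark}
Since $M_Wf\le\M_W|f|$, we have reproved the sharp bound of~\cite{IM} for the
Christ--Goldberg operator. The convex-set valued maximal operator $M$
of~\cite{BC} satisfies $|W(x)MF(x)|\le\M_W(|WF|)(x)$, where the norm of a set is
the supremum of the norms of its elements. So its weighted $L^p$ bounds,
$1<p<\infty$, follow as well.
\end{remark}

\section{The Rubio de Francia iteration algorithm}\label{sec:iteration}

We now apply the usual scalar algorithm to $\M_W$. Call an operator $S$ on
measurable functions $h:\R^n\to[0,\infty]$ \emph{countably sublinear} if
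$S(\sum_jc_jh_j)\le\sum_jc_jSh_j$ for all constants $c_j>0$. Clearly $\M_W$ has
this property.

\begin{lemma}\label{lem:iteration}
Let $1\le q<\infty$ and $A>0$, and let $S$ be countably sublinear with
$\|Sh\|_q\le A\|h\|_q$ for all $h\ge0$. Given a non-negative $h\in L^q(\R^n)$,
the function $r=\sum_{j=0}^\infty(2A)^{-j}S^jh$ satisfies
\[
 h\le r,\qquad\|r\|_q\le2\|h\|_q,\qquad Sr\le2Ar .
\]
\end{lemma}

\begin{proof}
The term $j=0$ is $h$, the $j$th term has norm at most $2^{-j}\|h\|_q$, and
$Sr\le\sum_j(2A)^{-j}S^{j+1}h\le2Ar$.
\end{proof}

The link with matrix weights comes from~\eqref{eqn:scalar}. For a scalar weight
$r$ we have $k_{r^{-1}W}(x,y)=r(x)^{-1}k_W(x,y)r(y)$, and therefore
\begin{equation}\label{eqn:Ainfty}
 \M_Wr\le\lambda r\ \text{ a.e.}\quad\Longrightarrow\quad
 [r^{-1}W]_{\A_\infty}\le\lambda .
\end{equation}

\begin{prop}\label{prop:raise}
Let $1<p<q\le\infty$, $t=1-p/q$, and $W\in\A_p$. If $h\ge0$ and
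$0<\|h\|_p<\infty$, then there is a scalar weight $r$ such that $h\le r$ a.e.,
$\|r\|_p\le2\|h\|_p$, and
\[
 [r^{-t}W]_{\A_q}\le C[W]_{\A_p}^{p'/q'} .
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:maximal}, we may apply Lemma~\ref{lem:iteration} on $L^p$
with $S=\M_W$ and $A=C[W]_{\A_p}^{p'}$. The resulting function $r$ is finite
a.e., and it is positive because $\M_Wh>0$ everywhere. By~\eqref{eqn:Ainfty},
$[r^{-1}W]_{\A_\infty}\le2A$, and by~\eqref{eqn:scalar},
\[
 k_{r^{-t}W}=k_W^{1-t}\,k_{r^{-1}W}^t .
\]
Since $\frac1q=\frac{1-t}p$, Lemma~\ref{lem:holder} gives
$[r^{-t}W]_{\A_q}\le C[W]_{\A_p}^{1-t+tp'}$. Finally,
$\frac1{q'}=\frac{1-t}{p'}+t$, so the exponent equals $p'/q'$.
\end{proof}

\section{Factorization of matrix weights}\label{sec:factorization}

The two implications in Theorem~\ref{thm:factorization} are proved separately,
each in a stronger form.

\subsection{Factorization}
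We follow the scalar argument of Coifman, Jones and Rubio de
Francia~\cite{CJR}, as was also done in~\cite{BC}.

\begin{prop}\label{prop:factorization}
If $1<p<\infty$ and $W\in\A_p$, then there is a scalar weight $r$ such that
$W_0=r^pW$ and $W_1=r^{-p'}W$ satisfy
\[
 [W_0]_{\A_1}\le C[W]_{\A_p}^p,\qquad[W_1]_{\A_\infty}\le C[W]_{\A_p}^{p'} .
\]
These weights commute, and $W=W_0^{1/p}W_1^{1/p'}$.
\end{prop}

\begin{proof}
Define
\[
 Sh=\big(\M_{W^{-1}}(h^p)\big)^{1/p}+\big(\M_W(h^{p'})\big)^{1/p'} .
\]
At each point, both terms are suprema of weighted Lebesgue norms of $h$, so $S$
is countably sublinear by Minkowski's inequality. Apply
Theorem~\ref{thm:maximal} to $W^{-1}$ on $L^{p'}$ and to $W$ on $L^p$. Together
with Corollary~\ref{cor:duality}, this shows that
$\|Sh\|_{pp'}\le A\|h\|_{pp'}$ with $A=C[W]_{\A_p}$.

Lemma~\ref{lem:iteration}, applied to any positive $h\in L^{pp'}$, now gives a
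scalar weight $r$ such that, almost everywhere,
\[
 \M_{W^{-1}}(r^p)\le(2A)^pr^p,\qquad\M_W(r^{p'})\le(2A)^{p'}r^{p'} .
\]
By~\eqref{eqn:Ainfty}, $[W_0^{-1}]_{\A_\infty}\le(2A)^p$ and
$[W_1]_{\A_\infty}\le(2A)^{p'}$. By Corollary~\ref{cor:duality},
$[W_0]_{\A_1}\le d(2A)^p$. The last assertion is immediate.
\end{proof}

\subsection{Reverse factorization}
For positive definite matrices $A,B$ and $0<t<1$, the weighted geometric mean is
$A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$. The next result is
\cite[Proposition~8.8]{BC}. A proof that works with matrices rather than norm
functions has already been given by Bu, Chen, Hyt\"onen, Yang and
Yuan~\cite[Proposition~2.32]{BCHYY}, and we claim no novelty for this step. It
is not needed for extrapolation.

\begin{prop}\label{prop:reverse}
Let $1\le q_0,q_1\le\infty$, $0<t<1$, and
$\frac1q=\frac{1-t}{q_0}+\frac t{q_1}$. If $W_0\in\A_{q_0}$ and
$W_1\in\A_{q_1}$, then $W=(W_0^2\,\#_t\,W_1^2)^{1/2}$ satisfies
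\[
 [W]_{\A_q}\le[W_0]_{\A_{q_0}}^{1-t}[W_1]_{\A_{q_1}}^t .
\]
\end{prop}

\begin{proof}
We use two standard properties of the geometric mean; see~\cite{KA}. First, by
definition, $(aA)\#_t(bB)=a^{1-t}b^t(A\#_tB)$ for $a,b>0$. Second, $A\#_tB$ is
increasing in both $A$ and $B$. Indeed, the identity
$c^t=\frac{\sin\pi t}\pi\int_0^\infty(1+s/c)^{-1}s^{t-1}\,ds$, applied to the
eigenvalues of $A^{-1/2}BA^{-1/2}$, gives
\[
 A\#_tB=\frac{\sin\pi t}\pi\int_0^\infty(A^{-1}+sB^{-1})^{-1}s^{t-1}\,ds ,
\]
and inversion reverses the order of positive definite matrices.

For any matrix weight $V$, the number $k_V(x,y)$ is the least $c>0$ such that
$|V(x)v|\le c|V(y)v|$ for all $v$, that is, such that $V(x)^2\le c^2V(y)^2$.
Writing $c_i=k_{W_i}(x,y)$, we therefore have
\[
 W(x)^2\le\big(c_0^2W_0(y)^2\big)\#_t\big(c_1^2W_1(y)^2\big)
 =(c_0^{1-t}c_1^t)^2\,W(y)^2 .
\]
Thus $k_W\le k_{W_0}^{1-t}k_{W_1}^t$, and Lemma~\ref{lem:holder} applies.
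\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
One direction is Proposition~\ref{prop:factorization}. For the other, take
$q_0=1$, $q_1=\infty$, and $t=1/p'$ in Proposition~\ref{prop:reverse}. If
$W_0(x)$ and $W_1(x)$ commute, they can be diagonalized simultaneously, and so
$(W_0^2\,\#_t\,W_1^2)^{1/2}=W_0^{1/p}W_1^{1/p'}$.
\end{proof}

\section{Extrapolation of matrix weights}\label{sec:extrapolation}

We prove extrapolation for a pair of functions, and deduce
Theorem~\ref{thm:extrapolation} at the end of the section. The choice of weights
follows the scalar proofs in~\cite{CMP,D}.

\begin{theorem}\label{thm:pairs}
Let $1\le p_0\le\infty$, let $K$ be an increasing function, and let
$f,g:\R^n\to\R^d$ be measurable. Assume that
\begin{equation}\label{eqn:hyp}
 \|f\|_{L^{p_0}(\R^n,W_0)}\le K([W_0]_{\A_{p_0}})\|g\|_{L^{p_0}(\R^n,W_0)}
\end{equation}
for every $W_0\in\A_{p_0}$ with $g\in L^{p_0}(\R^n,W_0)$. If $1<p<\infty$,
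$W\in\A_p$, and $g\in L^p(\R^n,W)$, then
\begin{equation}\label{eqn:concl}
 \|f\|_{L^p(\R^n,W)}\le4K\big(C(n,d,p,p_0)[W]_{\A_p}^\gamma\big)\|g\|_{L^p(\R^n,W)},
 \qquad\gamma=\max\Big\{\frac p{p_0},\frac{p'}{p_0'}\Big\}.
\end{equation}
If~\eqref{eqn:hyp} is assumed only when its left-hand side is also finite,
then~\eqref{eqn:concl} holds provided its left-hand side is finite.
\end{theorem}

The last sentence is the form of the theorem given in \cite[Theorem~9.1]{BC}.

\begin{proof}
Let $u,v\ge0$ satisfy $\|u\|_p=1$ and $\|v\|_p\le1$. We first construct a scalar
weight $w$ such that
\begin{equation}\label{eqn:w}
 [wW]_{\A_{p_0}}\le C[W]_{\A_p}^\gamma,\qquad
 0<\|wu\|_{p_0}<\infty,\qquad\|wv\|_{p_0}\le4\|wu\|_{p_0}.
\end{equation}
When $p=p_0$ we take $w=1$. Two cases remain.

\medskip\noindent\textbf{Case I: $p<p_0\le\infty$.}
Here $\gamma=p'/p_0'$. Apply Proposition~\ref{prop:raise} with $q=p_0$,
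$t=1-p/p_0$, and $h=u+v$, and put $w=r^{-t}$. This gives the first inequality
in~\eqref{eqn:w}, and $\|r\|_p\le4$. Since $u\le r$, we have
$wu\le u^{p/p_0}$, which means $wu\le1$ if $p_0=\infty$. Hence
$\|wu\|_{p_0}\le1$, and in the same way $\|wv\|_{p_0}\le1$. On the other hand,
$\frac1p=\frac1{p_0}+\frac tp$, so by H\"older's inequality
\[
 1=\|u\|_p\le\|wu\|_{p_0}\|r\|_p^t\le4\|wu\|_{p_0}.
\]
This proves~\eqref{eqn:w}.

\medskip\noindent\textbf{Case II: $1\le p_0<p$.}
Here $\gamma=p/p_0$ and $p'<p_0'\le\infty$. Apply Proposition~\ref{prop:raise}
to $W^{-1}\in\A_{p'}$ with $q=p_0'$, $t=1-p'/p_0'$, and $h=u^{p-1}$, and put
$w=r^t$. Since $\|h\|_{p'}=1$, we have $\|r\|_{p'}\le2$. Using
Corollary~\ref{cor:duality} twice,
\[
 [wW]_{\A_{p_0}}\le d\,[r^{-t}W^{-1}]_{\A_{p_0'}}
 \le C[W^{-1}]_{\A_{p'}}^{p/p_0}\le C[W]_{\A_p}^{p/p_0}.
\]
Now $\frac1{p_0}=\frac1p+\frac t{p'}$, so by H\"older's inequality both
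$\|wu\|_{p_0}$ and $\|wv\|_{p_0}$ are at most $\|r\|_{p'}^t\le2$. Also
$wu\ge u^{1+t(p-1)}=u^{p/p_0}$, so $\|wu\|_{p_0}\ge1$. Again~\eqref{eqn:w}
follows.

\medskip

To prove~\eqref{eqn:concl}, we may suppose that $f$ is not zero almost
everywhere. Fix $b>\|g\|_{L^p(\R^n,W)}$ and a function $\psi$ with
$0\le\psi\le|Wf|$ and $0<\|\psi\|_p<\infty$. Take $w$ as in~\eqref{eqn:w} for
$u=\psi/\|\psi\|_p$ and $v=|Wg|/b$, and set $W_0=wW$. Then
$\|g\|_{L^{p_0}(\R^n,W_0)}=b\|wv\|_{p_0}<\infty$, so by~\eqref{eqn:hyp}
and~\eqref{eqn:w},
\[
 \|\psi\|_p\|wu\|_{p_0}\le\|f\|_{L^{p_0}(\R^n,W_0)}
 \le K([W_0]_{\A_{p_0}})\,b\,\|wv\|_{p_0}
 \le4K\big(C[W]_{\A_p}^\gamma\big)\,b\,\|wu\|_{p_0}.
\]
Divide by $\|wu\|_{p_0}$, take the supremum over $\psi$, and let $b$ decrease to
$\|g\|_{L^p(\R^n,W)}$. This gives~\eqref{eqn:concl}.

Finally, if $f\in L^p(\R^n,W)$ we can take $\psi=|Wf|$. Then
$\|f\|_{L^{p_0}(\R^n,W_0)}=\|\psi\|_p\|wu\|_{p_0}<\infty$,
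so~\eqref{eqn:hyp} is used only when both of its sides are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrapolation}]
Since $|W|_{\op}\in L^p_{\mathrm{loc}}$, every $f\in L^\infty_c(\R^n,\R^d)$
belongs to $L^p(\R^n,W)$. The inequality follows from Theorem~\ref{thm:pairs}
applied to the pair $(Tf,f)$.

The space $L^p(\R^n,W)$ is complete, because $f\mapsto Wf$ is an isometry onto
$L^p(\R^n,\R^d)$. By dominated convergence, each $f\in L^p(\R^n,W)$ is the limit
in this space of the functions $f\chi_{\{x:\,|x|+|f(x)|\le j\}}$, which lie in
$L^\infty_c(\R^n,\R^d)$. Hence a linear $T$ extends by continuity, with the same
bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M. Bownik and D. Cruz-Uribe,
\emph{Extrapolation and factorization of matrix weights}, arXiv:2210.09443.

\bibitem{BCHYY} F. Bu, Y. Chen, T. Hyt\"onen, D. Yang, and W. Yuan,
\emph{Real-variable theory of matrix-weighted multi-parameter
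Besov--Triebel--Lizorkin-type spaces}, arXiv:2603.25137.

\bibitem{CG} M. Christ and M. Goldberg,
\emph{Vector $A_2$ weights and a Hardy--Littlewood maximal function},
Trans. Amer. Math. Soc. \textbf{353} (2001), 1995--2002.

\bibitem{CJR} R. Coifman, P. W. Jones, and J. L. Rubio de Francia,
\emph{Constructive decomposition of BMO functions and factorization of $A_p$
weights}, Proc. Amer. Math. Soc. \textbf{87} (1983), 675--676.

\bibitem{CIMPR} D. Cruz-Uribe, J. Isralowitz, K. Moen, S. Pott, and
I. P. Rivera-R\'ios, \emph{Weak endpoint bounds for matrix weights},
arXiv:1905.06436.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez,
\emph{Weights, extrapolation and the theory of Rubio de Francia},
Birkh\"auser, Basel, 2011.

\bibitem{CS} D. Cruz-Uribe and F. \c{S}irin,
\emph{Off-diagonal matrix extrapolation for Muckenhoupt bases},
Ann. Fenn. Math. \textbf{50} (2025), 577--609.

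\bibitem{DGPP} O. Dragi\v{c}evi\'c, L. Grafakos, M. C. Pereyra, and
S. Petermichl, \emph{Extrapolation and sharp norm estimates for classical
operators on weighted Lebesgue spaces}, Publ. Mat. \textbf{49} (2005), 73--91.

\bibitem{D} J. Duoandikoetxea,
\emph{Extrapolation of weights revisited: new proofs and sharp bounds},
J. Funct. Anal. \textbf{260} (2011), 1886--1901.

\bibitem{E} E. B. Elliott,
\emph{A simple exposition of some recently proved facts as to convergency},
J. London Math. Soc. \textbf{1} (1926), 93--96.

\bibitem{G} M. Goldberg,
\emph{Matrix $A_p$ weights via maximal functions},
Pacific J. Math. \textbf{211} (2003), 201--220.

\bibitem{IM} J. Isralowitz and K. Moen,
\emph{Matrix weighted Poincar\'e inequalities and applications to degenerate
elliptic systems}, Indiana Univ. Math. J. \textbf{68} (2019), 1327--1377.

\bibitem{J} P. W. Jones,
\emph{Factorization of $A_p$ weights},
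Ann. of Math. (2) \textbf{111} (1980), 511--530.

\bibitem{KA} F. Kubo and T. Ando,
\emph{Means of positive linear operators},
Math. Ann. \textbf{246} (1980), 205--224.

\bibitem{NT} F. Nazarov and S. Treil,
\emph{The hunt for a Bellman function: applications to estimates for singular
integral operators and to other classical problems of harmonic analysis},
Algebra i Analiz \textbf{8} (1996), no.~5, 32--162.

\bibitem{N} Z. Nieraeth,
\emph{A lattice approach to matrix weights}, arXiv:2408.14666.

\bibitem{R} S. Roudenko,
\emph{Matrix-weighted Besov spaces},
Trans. Amer. Math. Soc. \textbf{355} (2003), 273--314.

\bibitem{RdF} J. L. Rubio de Francia,
\emph{Factorization theory and $A_p$ weights},
Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{TV} S. Treil and A. Volberg,
\emph{Wavelets and the angle between past and future},
J. Funct. Anal. \textbf{143} (1997), 269--308.

\bibitem{V} A. Volberg,
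\emph{Matrix $A_p$ weights via $S$-functions},
J. Amer. Math. Soc. \textbf{10} (1997), 445--466.

\bibitem{Vu} E. Vuorinen,
\emph{The strong matrix weighted maximal operator}, arXiv:2306.03858.

\end{thebibliography}

\end{document}
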